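\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{{\rm st}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Scattering by a periodic array of subwavelength holes in a real metal: extraordinary transmission and the role of surface plasmons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a rigorous theory of extraordinary optical transmission for the three-dimensional Maxwell equations in a lossy Drude film with a square array of small holes, at normal incidence. The estimates are uniform in the ratio of the hole size $\eps$ to the skin depth $\delta$, in the loss angle $\eta$, and up to the Rayleigh cut-off frequency. We locate the two resonances near the cut-off and derive the shape of the transmission spectrum. When the thickness is comparable to $\eps+\delta$, a lossless film transmits totally at exactly two frequencies in this range, however small the holes are. With loss, the peak transmission tends to one if and only if $\eta\delta\ll\eps^4(\eps+\delta)^2$. An opaque film transmits far more than the power falling on its holes if and only if $\eta\delta\ll\eps^5$. We also determine the largest enhancement of the surface field. Finally, we prove that surface plasmons play two roles: they shift and broaden the peaks, and they suppress the transmission at the plasmon frequency of the flat surface.
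\end{abstract}

\section{Introduction}

An opaque metal film with a periodic array of subwavelength holes can transmit more light than falls on the holes \cite{ebbesen}, although a single small hole transmits almost nothing \cite{bethe}. This extraordinary optical transmission is now widely used in sensing and filtering, and its mechanism has been the subject of a long debate \cite{abajo07,garcia10}. The peaks were attributed to surface plasmons \cite{mm01}. However, they also occur for perfect conductors, which have no plasmons \cite{abajo05,pendry}. For slits, the transmission was even found to have a minimum where the flat surface supports a plasmon \cite{cao}. Modal, dipole and impedance models that reconcile these views are given in \cite{abajo07,delgado,garcia10,huang,mm01}. They rely on truncations or approximate boundary conditions whose errors are not estimated.

Lin and Zhang \cite{lz1,lz2} developed a rigorous theory for a periodic array of slits in a perfect conductor, and they pointed to this debate as a motivation. Later work treats Fano resonances of slit gratings \cite{lsz}, Maxwell's equations for one annular hole in a perfect conductor \cite{llz}, and one two-dimensional gap in a plasmonic metal \cite{lz3}. Total transmission has been proved in scalar problems, for instance in \cite{chesnel,shipman}, and for plasmonic slit gratings in the homogenization limit \cite{bs}. We know of no proof in the setting of the experiment, where the holes are three-dimensional, the metal is penetrable and lossy, and the period is comparable to the wavelength. There are four difficulties. (i) The permittivity changes sign across an interface with edges. (ii) The hole size, the skin depth and the loss are independent parameters. (iii) The resonances are produced by the singularity at the Rayleigh cut-off, so one cannot stay away from it. (iv) The resonance widths are far smaller than the errors in their positions, so radiation and absorption must each be computed with small relative error.

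We now describe the problem. The period is $1$ in both components of $x'=(x_1,x_2)$, and $K=2\pi$. Let $\omega$ be a nonempty open Lipschitz set with $\bar\omega\subset(-1,1)^2$ and with connected complement. We assume that $\omega$ is symmetric in both axes. The metal $M_\eps$ is the film $\{|x_3|<h\}$ with the holes $(\eps\bar\omega+\mathbf Z^2)\times(-h,h)$ removed, and the rest of space is vacuum. At wavenumber $k$ the metal has the Drude permittivity
\[
1-\frac{q(k)}{k^2},\qquad q(k)=\frac{k_p^2\,k}{k+i\gamma},\qquad k_p>0,\quad \gamma\ge0 .
\]
We define the skin depth $\delta>0$ and the loss angle $\eta\in[0,\pi/4)$ by
\[
q(K)=\delta^{-2}e^{-2i\eta}.
\]
Thus $\eta=0$ is a lossless metal, and $\eta$ near $\pi/4$ is an ohmic conductor. The incident wave is $E^i=\e_1e^{-ik(x_3-h)}$. The total electric field is periodic in $x'$, lies in $H_{\rm loc}(\curl)$, and satisfies
\begin{equation}\label{maxwell}
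\curl\curl E+q(k)1_{M_\eps}E-k^2E=0\quad\text{in }\mathbf R^3 .
\end{equation}
The first Rayleigh cut-off is at $k=K$. We parametrize nearby frequencies by $s$, where
\[
k=(K^2-s^2)^{1/2}.
\]
The real frequencies that we consider form the window $I=\{k>0:0<|k^2-K^2|\le1\}$. They correspond to $s\in(0,1]$ for $k<K$ and to $s\in-i(0,1]$ for $k>K$. For $n\in\mathbf Z^2$ set
\[
\tau_0=-ik,\qquad \tau_n=s\quad(|n|=1),\qquad \tau_n=(K^2|n|^2-k^2)^{1/2}\quad(|n|>1).
\]
The radiation condition requires that $E-E^i$ above the film and $E$ below it be sums
\begin{equation}\label{rad}
\sum_n C_n^{\rm up}e^{iKn\cdot x'-\tau_n(x_3-h)}\quad\text{and}\quad \sum_nC_n^{\rm down}e^{iKn\cdot x'+\tau_n(x_3+h)} .
\end{equation}
Let $R_j$ be the reflection in the plane $x_j=0$. We look for solutions with the symmetries of the incident wave,
\begin{equation}\label{sym}
E(R_1x)=-R_1E(x),\qquad E(R_2x)=R_2E(x).
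\end{equation}
Then $C_0^{\rm up}=r\e_1$ and $C_0^{\rm down}=t\e_1$, where $r$ and $t$ are the reflection and transmission coefficients. Imposing \eqref{sym} does not affect $r$ and $t$: by the energy identity, a solution with $E^i=0$ at a real frequency has no propagating orders. A \emph{resonance} is a complex $s\ne0$ for which \eqref{maxwell}--\eqref{sym} has a nontrivial solution with $E^i=0$.

Throughout the paper
\begin{equation}\label{standing}
\sigma:=\eps+\delta\le\sigma_0,\qquad h\ge\sigma/\Lambda,\qquad \vartheta:=\eps^2\sigma .
\end{equation}
Here $\Lambda\ge1$ is fixed and $\sigma_0$ is sufficiently small. The number $\sigma_0$, and all constants in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $\omega$ and $\Lambda$. No relation between $\eps$, $\delta$ and $\eta$ is assumed.

In this paper we show that the scattering near the cut-off is governed by two numbers for each parity $\pm$ in $x_3$. One is the complex penetration depth $d_\pm$ of the flat film. The other is a static polarizability $\alpha_\pm\asymp\vartheta$ of the holes. There is exactly one resonance of each parity, and
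\[
\Re s_\pm\approx K^2(\Re d_\pm+2\alpha_\pm),\qquad \Im s_\pm\approx K^2(2K\alpha_\pm^2+\Im d_\pm),
\]
each with relative error $O(\sigma)$ (Theorem \ref{thm-res}). The transmission coefficient is the difference of two Lorentzians, up to a small background (Theorem \ref{thm-shape}). For $h\le\Lambda\sigma$ we deduce exact total transmission without loss (Theorem \ref{thm-total}), the sharp loss thresholds stated in the abstract (Theorem \ref{thm-loss}), and the largest field enhancement (Theorem \ref{thm-field}). We also prove that the transmission of an opaque film is suppressed at the plasmon frequency of the flat surface (Theorem \ref{thm-dip}).

The picture of two coupled surface resonances is due to \cite{mm01}. The description by polarizabilities is due to \cite{abajo07,abajo05}, and a dual effect of plasmons was proposed in \cite{huang}. Our contribution is to derive these phenomena from Maxwell's equations with uniform errors, and to determine the thresholds. The reduction to two scalar characteristic functions follows the plan of \cite{lz1}, with a variational method in place of integral equations. The sign change is handled by a uniform version of $T$-coercivity \cite{bcc}. The absorption near the holes is controlled by a skin-effect estimate for Lipschitz boundaries; see \cite{cdp} for uniform skin-effect estimates in a fixed geometry.

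Section \ref{sec-var} reduces the problem to a $2\times2$ impedance matrix, which is expanded in Section \ref{sec-sol}. Section \ref{sec-res} concerns the resonances, and Section \ref{sec-eot} the transmission and the field enhancement. The role of surface plasmons is discussed in Section \ref{sec-spp}. The skin-effect estimate is proved in the appendix.

\section{Variational formulation}\label{sec-var}

The fields $E^\pm(x)=E(x)\pm R_3E(R_3x)$ are called even and odd. Each is determined by its values for $x_3>0$, where it has the incident wave $E^i$ and the reflection coefficient $r_\pm=r\pm t$. Thus
\begin{equation}\label{rt}
t=\tfrac12(r_+-r_-),\qquad r=\tfrac12(r_++r_-).
\end{equation}
We omit the index $\pm$ when only one parity is involved, and we extend fields to $x_3<0$ by parity when convenient.

Let $\Omega=(\mathbf R^2/\mathbf Z^2)\times(0,h)$, $D=\eps\omega\times(0,h)$ and $M=\Omega\setminus\bar D$. Let $V^+$ be the space of fields in $H(\curl;\Omega)$ satisfying \eqref{sym}, and let $V^-$ be its subspace with zero tangential trace on $x_3=0$. Denote by $E_n\in\mathbf C^2$ the Fourier coefficients of the tangential trace on $x_3=h$. For $n\neq0$, write $E_n=E_n^\parallel+E_n^\perp$, with parts parallel and perpendicular to $n$. Define the symmetric bilinear forms
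\begin{align*}
a_q(E,v)&=\int_\Omega\curl E\cdot\curl v+q\int_ME\cdot v+\sum_{n\ne0}K|n|E_n^\perp\cdot v_{-n}^\perp,\\
b_1(E,v)&=-k^2\int_\Omega E\cdot v+\sum_{n\ne0}(\tau_n-K|n|)E_n^\perp\cdot v_{-n}^\perp-k^2\sum_{|n|>1}\tau_n^{-1}E_n^\parallel\cdot v_{-n}^\parallel,
\end{align*}
and $b=a_q+b_1$. The order $n=0$ and the parallel parts of the grazing orders $|n|=1$ have been left out. They are described by the functionals
\[
L_jv=\int v_1(x',h)\Theta_j(x_1)\,dx',\qquad \Theta_0=1,\quad\Theta_1=\sqrt2\cos Kx_1 .
\]

\begin{lem}
For $s\neq0$ and $q=q(k)$, the scattering problem of a given parity is equivalent to finding $E\in V$ such that
\begin{equation}\label{weak}
b(E,v)-ik\,L_0E\,L_0v-\frac{k^2}{s}L_1E\,L_1v=-2ikL_0v\qquad\text{for all }v\in V .
\end{equation}
Moreover $1+r_\pm=L_0E$.
\end{lem}

\pf Integration by parts in $\Omega$ gives the volume terms of $b$ and the boundary term $\int_{x_3=h}(\e_3\times\curl E)\cdot v$. An outgoing order is divergence free, so its third component is $iKn\cdot E_n/\tau_n$. Hence for $n\ne0$ the $n$th coefficient of $\e_3\times\curl E$ is
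\begin{equation}\label{dtn}
\tau_nE_n^\perp-k^2\tau_n^{-1}E_n^\parallel .
\end{equation}
For $n=0$ it is $ik(1-r_\pm)\e_1=(2ik-ikL_0E)\e_1$. By \eqref{sym}, $E^\parallel_{(0,\pm1)}=0$ and $E_{(\pm1,0)}=\e_1L_1E/\sqrt2$. This gives \eqref{weak}. Conversely, a solution of \eqref{weak} is extended by \eqref{rad} and by parity. Test fields of the other symmetry types impose no further condition. \qed

Lemma \ref{lem-inv} below shows that $b$ is invertible. Define $U_j\in V$ and the symmetric \emph{impedance matrix} $Z$ by
\[
b(U_j,v)=L_jv\quad(v\in V),\qquad Z_{ij}=L_iU_j\qquad(i,j=0,1).
\]
Set
\begin{equation}\label{Np}
N=1-ikZ_{00},\qquad p=s-k^2Z_{11}-\frac{ik^3Z_{01}^2}{N},\qquad z=Z_{00}+\frac{Z_{01}^2}{s/k^2-Z_{11}} .
\end{equation}

\begin{prop}\label{prop-red}
Suppose that $b$ is invertible and $N\ne0$. The homogeneous form of \eqref{weak} has a nontrivial solution if and only if $p=0$. If $p\neq0$, the unique solution of \eqref{weak} is $c_0U_0+c_1U_1$, and
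\begin{equation}\label{formulas}
c_1=-\frac{2ik^3Z_{01}}{Np},\qquad r_\pm=1-\frac2N-\frac{2ik^3Z_{01}^2}{N^2p}=1-\frac{2}{1-ikz}.
\end{equation}
\end{prop}

\pf Equation \eqref{weak} says that $E=c_0U_0+c_1U_1$ with $c_0=ik(L_0E-2)$ and $c_1=k^2L_1E/s$. Applying $L_0$ and $L_1$ gives
\[
Nc_0-ikZ_{01}c_1=-2ik,\qquad -k^2Z_{01}c_0+(s-k^2Z_{11})c_1=0 .
\]
The determinant of this system is $Np$. Solving it and using $r_\pm=1+c_0/(ik)$ gives \eqref{formulas}. \qed

\section{Solution to the scattering problem}\label{sec-sol}

In this section $s$ and $q$ are independent variables, with $|s|\le2$ and $q$ in the sector
\[
S=\{0.9\le\delta^2|q|\le1.1,\ -\pi/2-0.1\le\arg q\le0.1\}.
\]
For $|s|\le 2$ we have $|k-K|\le0.33$, and $q(k)/q(K)-1=i\gamma(k-K)/(K(k+i\gamma))$ has modulus at most $0.06$. Hence
\begin{equation}\label{qk}
q(k)\in S,\qquad q(k)=q(K)\big(1+O(\eta|s|^2)\big),\qquad |\delta^2q(k)-1|\lesssim\eta .
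\end{equation}

\subsection{Preliminaries}

We begin with the film without holes, whose form is $b^0(E,v)=b(E,v)+q\int_DE\cdot v$. Let $\mu_0=(q-k^2)^{1/2}$ and $\mu_1=(q+s^2)^{1/2}$. Put
\[
g_j^+=\frac{\sinh\mu_jx_3}{\sinh\mu_jh},\qquad g_j^-=\frac{\cosh\mu_jx_3}{\cosh\mu_jh},\qquad U_j^0=\mu_0^{-2}\big(g_j'\Theta_j,\,0,\,-g_j\Theta_j'\big).
\]
Then $\dv U_j^0=0$, $\curl U_j^0=g_j\Theta_j\e_2$, and $b^0(U_j^0,v)=L_jv$ for all $v\in V$. With $T_+=\coth$ and $T_-=\tanh$, the matrix $Z^0_{ij}=L_iU_j^0$ is diagonal and
\[
Z^0_{jj}=\mu_j\mu_0^{-2}\,T_\pm(\mu_jh).
\]
We write $d_\pm(q)=q^{-1/2}T_\pm(q^{1/2}h)$ and
\[
d_\pm=d_\pm(q(K)),\qquad \delta_\pm=d_\pm(\delta^{-2})=\delta\, T_\pm(h/\delta),\qquad w(x_3)=\delta^{-1}e^{-(h-x_3)/(2\delta)} .
\]

\begin{lem}\label{lem-flat}
\begin{enumerate}
\item[(1)] $|qU_j^0|+\delta^{-1}|\curl U_j^0|\lesssim w$ in $\Omega$, and $|q(U_1^0-\sqrt2U_0^0)|\lesssim\sigma^2w$ in $D$.
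\item[(2)] $Z^0_{jj}=d_\pm(q)+O(\delta^3)$, and the $q$-derivative of the remainder is $O(\delta^5)$. Also $d_\pm'(q)=O(\delta^3)$ and $Z_{jj}^{0,+}-Z_{jj}^{0,-}=O(\delta e^{-h/\delta})$.
\item[(3)] $\Re d_\pm\asymp\delta$ and $\Im d_\pm\asymp\eta\delta$.
\end{enumerate}
\end{lem}

\pf On a sector slightly larger than $S$ we have $\Re\mu_j\ge0.6/\delta$ and $\mu_j=q^{1/2}+O(\delta)$. Since $h\ge\delta/\Lambda$, the explicit formulas give
\[
|g_j|\lesssim\delta w,\qquad |g_j'|\lesssim w,\qquad |\partial_{\mu_j} g_j'|\lesssim\delta w .
\]
Hence $|g_1'-g_0'|\lesssim\delta^2w$. In $D$ we have $\Theta_1=\sqrt2+O(\eps^2)$ and $\Theta_1'=O(\eps)$. This proves (1). Part (2) follows from the formula for $Z_{jj}^0$, the identity $\coth y-\tanh y=2/\sinh2y$, and Cauchy's estimate in $q$.

For (3), let $f=g_0'/q$ with $k=0$ and $q=q(K)$. Then $f''=qf$, $f'(h)=1$ and $f(h)=d_\pm$, so
\[
\bar d_\pm=\int_0^h|f'|^2+q\int_0^h|f|^2 .
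\]
The two integrals are comparable to $\delta$ and $\delta^3$. Finally $\Re q\ge0$ and $-\Im q=\delta^{-2}\sin2\eta$. \qed

Write $a(E,v)=a_{\delta^{-2}}(E,v)$ and $a(E)=a(E,\bar E)$, and set
\[
m(E)=\|E\|^2_{L^2(\Omega)}+\sum_{n\ne0}|n|^{-1}|E_n|^2,\qquad \|E\|_V^2=a(E)+m(E).
\]
By the trace theorem for $H(\curl)$, this norm is equivalent to the usual one for fixed parameters. We denote the dual norm by $\|\cdot\|_*$. Since $|\tau_n-K|n||\lesssim|n|^{-1}$,
\begin{equation}\label{b1}
|b_1(E,v)|\lesssim m(E)^{1/2}m(v)^{1/2}.
\end{equation}
Let $P^\pm$ consist of those $\varphi\in H^1(\Omega)$ that vanish in $M$ and satisfy $\nabla\varphi\in V^\pm$. These functions are odd in $x_1$ and even in $x_2$, and those in $P^-$ vanish on $x_3=0$. Note that $a_q(\nabla\varphi,\cdot)=0$. Friedrichs' inequality on horizontal slices and the trace inequality give
\begin{equation}\label{phitrace}
\int|\varphi(x',h)|\,dx'\lesssim\eps^{3/2}\|\nabla\varphi\|_{L^2(D)} .
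\end{equation}
The next lemma says that, modulo $\nabla P$, the form $a$ controls all other terms with a small constant.

\begin{lem}\label{lem-dec}
Every $E\in V$ can be written as $E=F+\nabla\varphi$ with $\varphi\in P$ and
\[
m(F)\lesssim\sigma\,a(E),\qquad \int_Dw|F|\lesssim\big(\vartheta\,a(E)\big)^{1/2}.
\]
\end{lem}

\pf Let $Q=(-2,2)^2$. In the box $\eps Q\times(-h,h)$ write $E=B+\nabla\psi$, where $\dv B=0$, $B\cdot\nu=0$ on the boundary, and $\psi$ has mean zero. Both parts inherit the symmetries of $E$. Reflection in the faces turns $B$ into a periodic divergence-free field. Its Fourier coefficients with zero horizontal frequency vanish: for $B_1$ and $B_2$ by oddness, and for $B_3$ by oddness and $\dv B=0$. Therefore, in the box,
\[
\|\nabla B\|=\|\curl E\|,\qquad\|B\|\lesssim\eps\|\curl E\| .
\]
Since $h\gtrsim\eps$, it follows that $\sup_{x_3}\|B(\cdot,x_3)\|_{L^2(\eps Q)}\lesssim\eps^{1/2}a(E)^{1/2}$.

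Let $X$ be an extension operator from $Q\setminus\bar\omega$ to $Q$ that is bounded in both $L^2$ and $H^1$ \cite[Ch.~VI]{stein}. By subtracting the mean and symmetrizing, we may assume that $X1=1$ and that $X$ commutes with the two reflections. As $Q\setminus\bar\omega$ is connected, Poincar\'e's inequality gives $\|\nabla Xu\|\lesssim\|\nabla u\|$. Apply $X$, rescaled, to the restriction of $\psi$ to the metal on each slice, and call the result $\tilde\psi$. This operation commutes with $\partial_3$.

The function $\varphi=\psi-\tilde\psi$, extended by zero, belongs to $P$. The field $F=E-\nabla\varphi$ equals $E$ in $M$ and $B+\nabla\tilde\psi$ in $D$. Hence
\[
\|F(\cdot,x_3)\|_{L^2(\eps\omega)}\lesssim\|B(\cdot,x_3)\|_{L^2(\eps Q)}+\|E(\cdot,x_3)\|_{L^2(\eps(Q\setminus\omega))}.
\]
This gives $\|F\|^2_{L^2(\Omega)}\lesssim\sigma^2a(E)$. As $\int w\le2$ and $\int w^2\le1/\delta$, it also gives
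\[
\int_Dw|F|\lesssim\eps\big(\eps^{1/2}+\delta^{1/2}\big)a(E)^{1/2}.
\]

It remains to bound the trace. Let $\hat F_n(x_3)$ be the horizontal Fourier coefficients of $F$. Use the identity $\partial_3(F_1,F_2)=\nabla'F_3-\e_3\times\curl F$ on the interval $(h-l,h)$, with $l=\min(\sigma/\Lambda,1/|n|)$. It gives
\[
|F_n|^2\lesssim(l^{-1}+l|n|^2)\int_0^h|\hat F_n|^2+l\int_0^h|(\widehat{\curl F})_n|^2 .
\]
Thus $\sum_{n\neq0}|n|^{-1}|F_n|^2\lesssim\sigma^{-1}\|F\|^2+\sigma\|\curl E\|^2\lesssim\sigma a(E)$. \qed

\begin{lem}\label{lem-inv}
The form $b$ defines an isomorphism from $V$ to its dual, with uniformly bounded inverse. The matrix $Z(s,q)$ is holomorphic, and it is real when $s$ is real and $q>0$.
\end{lem}

\pf Write $E=F+\nabla\varphi$ as in Lemma \ref{lem-dec}, and take $v=e^{i\pi/4}\bar F-\nabla\bar\varphi$. Then $\|v\|_V\lesssim\|E\|_V$. Since $|\arg(e^{i\pi/4}q)|\le\pi/4+0.1$, we have $\Re a_q(E,v)\gtrsim a(E)$.

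Next, $\Re k^2\gtrsim1$, and $\Re(k^2/\tau_n)\gtrsim|n|^{-1}$ for $|n|>1$. The terms with $|n|=1$ in $m(\nabla\varphi)$ are bounded by means of \eqref{phitrace}. Hence $-\Re b_1(\nabla\varphi,\nabla\bar\varphi)\gtrsim m(\nabla\varphi)$. By \eqref{b1} and Lemma \ref{lem-dec},
\[
\Re b(E,v)\ge c\,a(E)+c\,m(\nabla\varphi)-C\sigma a(E)-C\big(\sigma a(E)m(\nabla\varphi)\big)^{1/2}\gtrsim\|E\|_V^2 .
\]
Since $b$ is symmetric, this inf-sup bound proves invertibility. The form is holomorphic in $(s,q)$, and it commutes with conjugation when $s$ and $q$ are real. \qed

\subsection{The polarizability of the holes}

Define $\alpha_\pm$ by the static, lossless problem
\begin{equation}\label{alpha}
\delta_\pm+\alpha_\pm=\max\{2L_0v-a(v):\ v\in V^\pm\text{ real}\}.
\end{equation}
This is the London problem for a perforated superconducting film in a unit tangential magnetic field. Without holes the maximum is $\delta_\pm$.

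Let $U^\st$ be the field $U_0^0$ with $k=0$ and $q=\delta^{-2}$, and put $\rho^\st(v)=\delta^{-2}\int_DU^\st\cdot v$. Then $L_0v=a(U^\st,v)+\rho^\st(v)$. The field $U^\st$ is horizontal and independent of $x'$, so $\rho^\st$ vanishes on $\nabla P$. Since $\delta^{-2}|U^\st|\lesssim w$, Lemma \ref{lem-dec} gives $|\rho^\st(v)|\lesssim(\vartheta a(v))^{1/2}$. The same lemma shows that $a^{1/2}$ is a complete norm on $V/\nabla P$. Hence there is a real $W^\st\in V$ with
\begin{equation}\label{Wst}
a(W^\st,v)=\rho^\st(v)\quad(v\in V),\qquad a(W^\st)\lesssim\vartheta,\qquad m(W^\st)\lesssim\sigma\vartheta .
\end{equation}

\begin{lem}\label{lem-alpha}
We have $\alpha_\pm=\rho^\st(U^\st)+a(W^\st)\asymp\vartheta$.
\end{lem}

\pf The maximizer in \eqref{alpha} is $U^\st+W^\st$. The maximum is therefore
\[
L_0U^\st+L_0W^\st=\delta_\pm+\rho^\st(U^\st)+a(W^\st).
\]
By the explicit formula, $\rho^\st(U^\st)\asymp\eps^2\delta$. With \eqref{Wst}, this gives the upper bound, and also the lower bound when $\delta\ge\eps$.

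For $\delta<\eps$, take $v=\chi(x'/\eps,(h-x_3)/\eps)\e_1$. Here $\chi\ge0$ is a fixed smooth symmetric function, supported in $\omega\times[0,1/(2\Lambda))$ and equal to $1$ on $\omega'\times[0,1/(4\Lambda)]$ for some nonempty open $\omega'$. Then $a(v)\lesssim\eps$ and $\rho^\st(v)\gtrsim\eps^2$. So $a(W^\st)\ge\rho^\st(v)^2/a(v)\gtrsim\eps^3$. \qed

\subsection{Asymptotic expansion of the impedance matrix}

Let $Y=Z-Z^0$ be the contribution of the holes. It has rank one to leading order, because a small hole cannot distinguish $\Theta_1$ from a constant.

\begin{lem}\label{lem-Y}
For $|s|\le2$ and $q\in S$,
\begin{align}
&Y_{ij}(s,q)=O(\vartheta),\qquad \det Y(s,q)=O(\sigma^2\vartheta^2),\label{Y1}\\
&Y_{ij}(s,\delta^{-2})=2^{(i+j)/2}\alpha_\pm+O(\sigma\vartheta),\label{Y2}\\
&Y_{ij}(s,q)-Y_{ij}(s,\delta^{-2})=O\big(\eps\delta\,|\delta^2q-1|\big).\label{Y3}
\end{align}
\end{lem}

\pf Let $\rho_j(v)=q\int_DU_j^0\cdot v$. Then $W_j=U_j-U_j^0$ solves $b(W_j,v)=\rho_j(v)$, and
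\begin{equation}\label{gram}
Y_{ij}=L_iW_j=b^0(U_i^0,W_j)=q\int_DU_i^0\cdot U_j^0+\rho_i(W_j).
\end{equation}
As above, $\rho_0$ vanishes on $\nabla P$. Integration by parts and \eqref{phitrace} give
\[
|\rho_1(\nabla\varphi)|=\Big|q\int_{\eps\omega}(U^0_1\cdot\e_3)\,\varphi\,(x',h)\,dx'\Big|\lesssim\eps^{5/2}\|\nabla\varphi\|_{L^2(D)} .
\]
Together with Lemmas \ref{lem-flat}(1), \ref{lem-dec} and \ref{lem-inv}, this yields
\begin{equation}\label{rho}
\|\rho_j\|_*+\|W_j\|_V\lesssim\vartheta^{1/2},\qquad\|\rho_1-\sqrt2\rho_0\|_*\lesssim\sigma\vartheta^{1/2}.
\end{equation}
The right side of \eqref{gram} is a symmetric bilinear form in $U_i^0$ and $U_j^0$. Consider the basis $U_0^0$, $U_1^0-\sqrt2U_0^0$, which has the same determinant. By \eqref{rho} and Lemma \ref{lem-flat}(1), the diagonal entries in this basis are $O(\vartheta)$ and $O(\sigma^2\vartheta)$, and the off-diagonal entry is $O(\sigma\vartheta)$. This proves \eqref{Y1} and reduces \eqref{Y2} to the case $i=j=0$.

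Let $q=\delta^{-2}$. Then $|q(U_0^0-U^\st)|\lesssim\delta^2w$, so $\|\rho_0-\rho^\st\|_*\lesssim\delta^2\vartheta^{1/2}$. The difference $W'=W_0-W^\st$ satisfies
\[
b(W',v)=(\rho_0-\rho^\st)(v)-b_1(W^\st,v).
\]
By \eqref{b1} and \eqref{Wst}, $\|W'\|_V^2\lesssim\sigma\vartheta$. Hence
\[
\rho_0(W_0)=2\rho_0(W^\st)-b(W^\st,W^\st)+b(W',W')=a(W^\st)+O(\sigma\vartheta).
\]
Also $\rho_0(U_0^0)=\rho^\st(U^\st)+O(\eps^2\delta^3)$. Now \eqref{Y2} follows from Lemma \ref{lem-alpha}.

Finally, differentiating the equations for $U_j$ and $U_j^0$ gives
\[
\partial_qY_{ij}=\int_\Omega U_i^0\cdot U_j^0-\int_MU_i\cdot U_j .
\]
We have $\|U_j^0\|_{L^2(\Omega)}\lesssim\delta^{3/2}$ and $\|U_j^0\|_{L^2(D)}\lesssim\eps\delta^{3/2}$. Lemma \ref{lem-skin} in the appendix, whose proof uses only \eqref{rho} and the preceding lemmas, gives $\|W_j\|_{L^2(M)}\lesssim\eps\delta^{3/2}$. Hence $\partial_qY_{ij}=O(\eps\delta^3)$. Integration in $S$ proves \eqref{Y3}. \qed

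\section{Resonances near the Rayleigh cut-off frequency}\label{sec-res}

From now on $q=q(k)$. We define the radiation and absorption rates
\[
\Gamma_\pm=2K\alpha_\pm^2\asymp\vartheta^2,\qquad A_\pm=\Im d_\pm\asymp\eta\delta .
\]

\subsection{Asymptotic expansions of the resonances}

\begin{thm}\label{thm-res}
Assume \eqref{standing}. In $0<|s|\le1$ there is exactly one even resonance $s_+$ and exactly one odd resonance $s_-$. They satisfy
\begin{align}
\Re s_\pm&=K^2(\Re d_\pm+2\alpha_\pm)\big(1+O(\sigma)\big),\label{res1}\\
\Im s_\pm&=K^2(\Gamma_\pm+A_\pm)\big(1+O(\sigma)\big).\label{res2}
\end{align}
The scattering problem \eqref{maxwell}--\eqref{sym} is uniquely solvable for every $k\in I$.
\end{thm}

\pf By Lemmas \ref{lem-flat} and \ref{lem-Y}, $N=1+O(\sigma)$. Write $p=s-\Phi-\Psi$, where
\[
\Phi=k^2Z_{11}(s,\delta^{-2}),\qquad \Psi=k^2\big[Z_{11}(s,q(k))-Z_{11}(s,\delta^{-2})\big]+\frac{ik^3Z_{01}^2}{N}.
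\]
On $|s|\le2$ we have $\Phi=O(\sigma)$ and $\Psi=O(\eta\delta+\vartheta^2)$. By Rouch\'e's theorem, $p$ has exactly one zero $s_\pm$ in $|s|<3/2$, and $|s_\pm|\lesssim\sigma$. Cauchy's estimate gives $\Phi',\Psi'=O(\sigma)$ there, so
\begin{equation}\label{pfactor}
p(s)=(s-s_\pm)\big(1+O(\sigma)\big)\qquad(|s|\le1).
\end{equation}

Since $Z_{01}=Y_{01}$, Lemma \ref{lem-Y} and \eqref{qk} give
\begin{equation}\label{Z01}
Z_{01}=\sqrt2\alpha_\pm+O(\sigma\vartheta+\eps\eta\delta),\qquad Z_{01}^2=2\alpha_\pm^2+O(\sigma\vartheta^2+\eps\eta\delta\vartheta).
\end{equation}
At $s=s_\pm$ we have $k=K+O(\sigma^2)$. By \eqref{qk} and Lemmas \ref{lem-flat}(2) and \ref{lem-Y},
\begin{align*}
\Phi(s_\pm)&=K^2(\delta_\pm+2\alpha_\pm)+O\big(\sigma(\delta+\vartheta)\big),\\
\Psi(s_\pm)&=K^2(d_\pm-\delta_\pm+i\Gamma_\pm)+O\big(\sigma(\eta\delta+\vartheta^2)\big).
\end{align*}
The real part of $s_\pm=\Phi(s_\pm)+\Psi(s_\pm)$ gives \eqref{res1}. For the imaginary part we use that $\Phi$ is real on the real axis, so that $\Im\Phi(s_\pm)=O(\sigma|\Im s_\pm|)$. This gives \eqref{res2}.

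Thus $\Im s_\pm>0$, whereas real frequencies have $\Im s\le0$. The remaining assertions follow from Proposition \ref{prop-red}. \qed

\subsection{The transmission spectrum}

Define the Lorentzians and the size of the nonresonant background by
\[
\ell_\pm(s)=\frac{-iK^2\Gamma_\pm}{s-s_\pm},\qquad \beta=\delta e^{-h/\delta}+\vartheta .
\]

\begin{thm}\label{thm-shape}
Assume \eqref{standing}. Let $|s|\le1$ and $|s-s_\pm|\ge\frac12\Im s_\pm$ for both signs; this includes all $k\in I$. Then
\begin{align}
t&=\ell_+\big(1+O(\sigma)\big)-\ell_-\big(1+O(\sigma)\big)+O(\beta),\label{tshape}\\
r&=-1+\ell_++\ell_-+O(\sigma),\label{rshape}\\
\frac{c_1^\pm}{k^2}&=-\frac{2\sqrt2\,iK\alpha_\pm}{s-s_\pm}\big(1+O(\sigma)\big)+O(\sigma).\label{cshape}
\end{align}
In particular $t=O(\beta)$ for $k\in I$ with $k>K$.
\end{thm}

\pf Insert \eqref{pfactor} and \eqref{Z01} into \eqref{formulas}. Since $|s-s_\pm|\gtrsim\eta\delta$, the last error in $Z_{01}^2$ contributes $O(\eps\vartheta)$. Moreover $k-K=O(|s|^2)=O(\sigma^2+|s-s_\pm|^2)$. So replacing $k$ by $K$ produces a relative error $O(\sigma^2)$ and an absolute error $O(\vartheta^2)$. Therefore
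\[
r_\pm=1-\frac{2}{N_\pm}+2\ell_\pm\big(1+O(\sigma)\big)+O(\vartheta).
\]
We have $|\ell_\pm|\lesssim1$, and $N_+-N_-=O(\beta)$ by Lemma \ref{lem-flat}(2) and \eqref{Y1}. Now \eqref{rt} gives \eqref{tshape} and \eqref{rshape}. Formula \eqref{cshape} follows in the same way from the first expansion in \eqref{Z01}.

For $k>K$ the number $s$ is imaginary. Then $|s-s_\pm|\ge\Re s_\pm\gtrsim\vartheta$, and so $\ell_\pm=O(\vartheta)$. \qed

\subsection{Separation of the two resonances}

The two Lorentzians in \eqref{tshape} have opposite signs, so we must show that they do not cancel. \emph{In the rest of the paper we assume in addition that $h\le\Lambda\sigma$.}

\begin{lem}\label{lem-split}
There is $c_*\in(0,1)$ such that $\alpha_+-\alpha_-\asymp\eps^3$ whenever $\delta\le c_*\eps$.
\end{lem}

\pf Only the lower bound needs proof. If it fails, there is a sequence of parameters along which
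\[
\eps\to0,\qquad\delta/\eps\to0,\qquad h/\eps\to\lambda\in(0,\infty),\qquad\limsup\frac{\alpha_+-\alpha_-}{\eps^3}\le0 .
\]
Write $W^\pm$ and $\rho^\pm$ for $W^\st$ and $\rho^\st$ of the two parities. The density of $\rho^+-\rho^-$ is $O(e^{-h/(2\delta)}w)$, so $(\rho^+-\rho^-)(W^-)=o(\eps^3)$ by Lemma \ref{lem-dec}. Since $V^-\subset V^+$, Lemma \ref{lem-alpha} gives
\[
a(W^+-W^-)=a(W^+)-a(W^-)-2(\rho^+-\rho^-)(W^-)=\alpha_+-\alpha_-+o(\eps^3).
\]
Hence $a(W^+-W^-)=o(\eps^3)$.

Define the static magnetic fields $H^\pm=\curl(U^{\st,\pm}+W^\pm)$ in $D$ and
\[
H^\pm=\e_2+\curl\sum_{n\ne0}(W^\pm)_n^\perp\,e^{iKn\cdot x'-K|n|(x_3-h)}\qquad\text{for }x_3>h .
\]
Extend them by $H^\pm(R_3x)=\mp R_3H^\pm(x)$. The normal components match across the apertures. The equation $a(U^{\st,\pm}+W^\pm,v)=L_0v$, for $v$ vanishing in $M$, shows that $H^\pm$ is curl free in the whole vacuum region. So $H^\pm$ is harmonic there.

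The squared $L^2$ norm of $H^\pm-\e_2$ over one period above the film is $\sum K|n||(W^\pm)_n^\perp|^2\lesssim\eps^3$. The squared norm of $H^\pm$ in $D$ is also $O(\eps^3)$. Since $\|\curl U^{\st,\pm}\|^2_{L^2(D)}\lesssim\eps^2\delta$, the squared norm of $H^+-H^-$ over these two regions is $o(\eps^3)$.

A subsequence of $H^\pm(\eps y)$ therefore converges locally uniformly to harmonic fields $H^\pm_\infty$ on the connected open set $\{|y_3|>\lambda\}\cup(\omega\times\mathbf R)$. They coincide for $y_3>0$, hence everywhere by analyticity. They have opposite parities, so both vanish. This contradicts $H^\pm_\infty-\e_2\in L^2(\{y_3>\lambda\})$. \qed

\begin{prop}\label{prop-sep}
At every $s$ allowed in Theorem \ref{thm-shape}, at least one of $|s-s_+|$ and $|s-s_-|$ is $\gtrsim\vartheta$. For that sign, $\ell_\pm(s)=O(\vartheta)$. If $\eta=0$, then $|s_+-s_-|\gtrsim\vartheta$.
\end{prop}

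\pf Put $\Delta=\delta_+-\delta_-+2(\alpha_+-\alpha_-)$, and note that $\delta_+-\delta_-=2\delta/\sinh(2h/\delta)>0$. If $\delta\ge c_*\eps$, then $h/\delta$ is bounded and $\delta_+-\delta_-\gtrsim\sigma\gg\vartheta$. Otherwise Lemma \ref{lem-split} applies. In both cases
\[
\Delta\gtrsim\delta_+-\delta_-+\vartheta .
\]
For $q=\delta^{-2}$ we have $\mu_1h=h/\delta+O(\sigma^2)$, so $Z_{11}^{0,+}-Z_{11}^{0,-}=(\delta_+-\delta_-)(1+O(\sigma^2))$. With \eqref{Y2} this gives $\Phi_+-\Phi_-=k^2\Delta(1+O(\sigma))$. Subtract the two equations $s_\pm=\Phi_\pm(s_\pm)+\Psi_\pm(s_\pm)$ and use $\Phi_-'=O(\sigma)$. We obtain
\[
s_+-s_-=K^2\Delta\big(1+O(\sigma)\big)+O(\eta\delta).
\]
If $\eta\delta$ is less than a small constant times $\vartheta$, then $|s_+-s_-|\gtrsim\vartheta$. Otherwise $\Im s_\pm\gtrsim\vartheta$ for both signs. Either alternative proves the first claim. The bound on $\ell_\pm$ follows from $\Gamma_\pm\asymp\vartheta^2$. \qed

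\section{Extraordinary transmission and field enhancement}\label{sec-eot}

\subsection{Total transmission in a lossless metal}

\begin{thm}\label{thm-total}
Let $\sigma\le\sigma_0$, $\sigma/\Lambda\le h\le\Lambda\sigma$ and $\eta=0$. Then $|t|=1$ at exactly two frequencies $k_\pm\in I$. They correspond to $s=\Re s_\pm+O(\sigma\Gamma_\pm)$, and
\[
K-k_\pm=\tfrac12K^3(\delta_\pm+2\alpha_\pm)^2\big(1+O(\sigma)\big).
\]
\end{thm}

\pf The function $z(s)$ in \eqref{Np} is real on the real axis. By \eqref{formulas},
\begin{equation}\label{unitary}
r_\pm(s)\,\overline{r_\pm(\bar s)}=1 .
\end{equation}
In particular $|r|^2+|t|^2=1$ for $s\in(0,1]$. Since $t=O(\beta)$ for $k>K$, it suffices to count the zeros of $r$ in $(0,1]$.

Here $K^2\Gamma_\pm=(1+O(\sigma))\Im s_\pm$. So wherever $\ell_\mp=O(\vartheta)$, formula \eqref{rshape} becomes
\begin{equation}\label{rlocal}
r=-\frac{s-\Re s_\pm}{s-s_\pm}+O(\sigma).
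\end{equation}
By Proposition \ref{prop-sep}, the discs $|s-\Re s_\pm|\le\frac12\Im s_\pm$ are disjoint, and \eqref{rlocal} holds in each with the corresponding sign. The leading term has modulus at least $1/3$ on and outside the boundary circle.

By Rouch\'e's theorem, $r$ has exactly one zero in each disc. By \eqref{rlocal}, it lies within $O(\sigma\Gamma_\pm)$ of the centre. By \eqref{unitary}, the conjugate of a zero of $r_++r_-$ is also a zero, so both zeros are real. At any $s\in(0,1]$ outside the discs, \eqref{rlocal} holds for one of the signs, and so $r\neq0$. The formula for $k_\pm$ follows from \eqref{res1}. \qed

\subsection{The effect of loss}

The power transmitted through one period, divided by the power falling on the hole, is $|t|^2/(\eps^2|\omega|)$. Transmission is called extraordinary when this ratio exceeds one.

\begin{thm}\label{thm-loss}
Let $\sigma\le\sigma_0$ and $\sigma/\Lambda\le h\le\Lambda\sigma$. For every loss angle,
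\begin{equation}\label{peak}
\sup_{k\in I}|t|=\big(1+O(\sigma)\big)\max_\pm\frac{\Gamma_\pm}{\Gamma_\pm+A_\pm}+O(\beta).
\end{equation}
Consequently, the following hold along any sequence of such structures with $\sigma\to0$.
\begin{enumerate}
\item[(1)] $\sup_I|t|\to1$ if and only if $\eta\delta/(\eps^4\sigma^2)\to0$. Moreover, $\sup_I|t|\to0$ if and only if $\eta\delta/(\eps^4\sigma^2)\to\infty$.
\item[(2)] Suppose that $\delta/\eps\to0$, so that the film is many skin depths thick. Then $\sup_I|t|^2/(\eps^2|\omega|)\to\infty$ if and only if $\eta\delta/\eps^5\to0$. The same ratio tends to $0$ if and only if $\eta\delta/\eps^5\to\infty$.
\end{enumerate}
\end{thm}

\pf The maximum of $|\ell_\pm|$ over $I$ is attained at $s=\Re s_\pm$. By \eqref{res2} it equals $(1+O(\sigma))\Gamma_\pm/(\Gamma_\pm+A_\pm)$. At each frequency one of the two Lorentzians is $O(\vartheta)$, by Proposition \ref{prop-sep}. Thus \eqref{peak} follows from \eqref{tshape}.

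Part (1) follows because $A_\pm/\Gamma_\pm\asymp\eta\delta/\vartheta^2$. In part (2) we have $\beta=o(\eps)$ and $\Gamma_\pm/(\Gamma_\pm+A_\pm)\asymp\eps^6/(\eps^6+\eta\delta)$. \qed

Thus an opaque film has two critical hole sizes. Extraordinary transmission begins at $\eps\asymp(\eta\delta)^{1/5}$, and the transmission becomes of order one at $\eps\asymp(\eta\delta)^{1/6}$.

\subsection{Field enhancement at resonant frequencies}

Above the film, the orders $(\pm1,0)$ form a standing surface wave. Its normal electric field is a multiple of $\sin(Kx_1)e^{-s(x_3-h)}$. Let $\mathcal E(k)$ be the modulus of this multiple, and recall that $|E^i|=1$.

\begin{thm}\label{thm-field}
Under the assumptions of Theorem \ref{thm-loss},
\[
\sup_{k\in I}\mathcal E=\big(1+O(\sigma)\big)\max_\pm\frac{2\alpha_\pm}{\Gamma_\pm+A_\pm}+O(1),\qquad \frac{2\alpha_\pm}{\Gamma_\pm+A_\pm}\asymp\frac{\vartheta}{\vartheta^2+\eta\delta}.
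\]
For $\eta>0$ we have the bound, independent of the holes,
\begin{equation}\label{best}
\frac{2\alpha_\pm}{\Gamma_\pm+A_\pm}\le(2KA_\pm)^{-1/2}.
\end{equation}
Equality holds exactly when $\Gamma_\pm=A_\pm$. In that case, at $s=\Re s_\pm$, the fractions of power transmitted, reflected and absorbed are $1/4$, $1/4$ and $1/2$, up to $O(\sigma)$.
\end{thm}

\pf For each parity, the tangential part of the surface wave is $(L_1E)\Theta_1e^{-s(x_3-h)}\e_1$. Since the wave is divergence free, its normal part is $c_1k^{-2}\Theta_1'e^{-s(x_3-h)}$. Hence
\[
\mathcal E=\frac{K|c_1^++c_1^-|}{\sqrt2\,k^2}.
\]
Insert \eqref{cshape}. By Proposition \ref{prop-sep}, one of the two terms is $O(1)$ at each frequency. The leading part of each term is largest at $s=\Re s_\pm$, and \eqref{res2} gives its value.

The bound \eqref{best} is the inequality $2K\alpha^2+A\ge2\alpha(2KA)^{1/2}$. If equality holds, then at $s=\Re s_\pm$ we have $\ell_\pm=\frac12+O(\sigma)$ and $\ell_\mp=O(\vartheta)$. The last claim follows from \eqref{tshape} and \eqref{rshape}. \qed

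Without loss, the enhancement is thus of order $\eps^{-2}\sigma^{-1}$. With loss it is at most of order $(\eta\delta)^{-1/2}$. This agrees with the energy-balance estimate of Weber and Ford \cite{weber}.

\section{A discussion on the role of surface plasmons}\label{sec-spp}

A flat lossless metal half-space with skin depth $\delta$ supports a surface plasmon of wavenumber $K$ when
\begin{equation}\label{spp}
s=k^2\,\frac{(\delta^{-2}+s^2)^{1/2}}{\delta^{-2}-k^2}.
\end{equation}
By Rouch\'e's theorem, this equation has one root in $|s|\le1$. It is real, and $s_{\rm sp}=K^2\delta(1+O(\delta^2))$. Let $k_{\rm sp}$ be the corresponding frequency, and measure the detuning by
\[
u=(s-s_{\rm sp})/k^2 .
\]

\begin{thm}\label{thm-dip}
Let $\sigma\le\sigma_0$ and $\sigma/\Lambda\le h\le\Lambda\sigma$. Suppose that the film is opaque and weakly absorbing, in the sense that $\delta e^{-h/\delta}+\eta\delta\le\eps^5$. Then $\alpha_+-\alpha_-\asymp\eps^3$. For $k\in I$ with $|u-2\alpha_\pm|\ge\alpha_\pm$ for both signs,
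\begin{equation}\label{dip}
t=-ik(\alpha_+-\alpha_-)\frac{u^2}{(u-2\alpha_+)(u-2\alpha_-)}+O(\eps^4).
\end{equation}
At the plasmon frequency of the flat surface, $|t(k_{\rm sp})|\lesssim\eps^5$.
\end{thm}

\pf If $\delta\ge c_*\eps$, then $\delta e^{-h/\delta}\gtrsim\eps$, contrary to the hypothesis. So $\delta<c_*\eps$, $\vartheta\asymp\eps^3$, and Lemma \ref{lem-split} applies.

By Lemma \ref{lem-flat}(2), the hypothesis, and Cauchy's estimate for the right side of \eqref{spp},
\[
u_\pm:=s/k^2-Z_{11}^{0,\pm}=u\big(1+O(\eps)\big)+O(\eps^5),\qquad Z_{00}^{0,+}-Z_{00}^{0,-}=O(\eps^5).
\]
The definition \eqref{Np} can be rewritten as
\[
z_\pm=Z_{00}^{0,\pm}+\frac{u_\pm Y_{00}-\det Y}{u_\pm-Y_{11}} .
\]
By Lemma \ref{lem-Y}, $Y_{00}=\alpha_\pm+O(\eps^4)$, $Y_{11}=2\alpha_\pm+O(\eps^4)$ and $\det Y=O(\eps^8)$. In the stated range we have $|u|+\eps^3\lesssim|u-2\alpha_\pm|$. Therefore
\[
z_\pm=Z_{00}^{0,\pm}+\frac{\alpha_\pm u}{u-2\alpha_\pm}\big(1+O(\eps)\big)+O(\eps^5).
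\]
By \eqref{rt} and \eqref{formulas},
\[
t=\frac{-ik(z_+-z_-)}{(1-ikz_+)(1-ikz_-)},
\]
and the denominator is $1+O(\eps)$. This gives \eqref{dip}. For $u=0$ it gives $t=O(\eps^5)$. \qed

We can now say in what sense surface plasmons strengthen or inhibit the transmission through an opaque film.

\begin{enumerate}
\item[(i)] \emph{They are not needed for the peaks.} Theorem \ref{thm-total} is uniform as $\delta\to0$. In \eqref{res1} the plasmon contributes $\Re d_\pm$ and the holes contribute $2\alpha_\pm$, and the two simply add. The resonance is essentially a plasmon when $\delta\gg\eps^3$. It is a surface wave created by the holes, in the sense of \cite{pendry}, when $\delta\ll\eps^3$.

\item[(ii)] \emph{They broaden the peaks.} For $\eta=0$, the complex frequency of the resonance has imaginary part
\[
-\frac{\Re s_\pm\,\Im s_\pm}{\Re k}=-K^3(\delta_\pm+2\alpha_\pm)\Gamma_\pm\big(1+O(\sigma)\big).
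\]
The plasmon term multiplies the bandwidth by $1+\delta_\pm/(2\alpha_\pm)$, which is of order $1+\delta/\eps^3$. It does not change the height of the peak.

\item[(iii)] \emph{They suppress the transmission at their own frequency.} For $|u|\gg\eps^3$, formula \eqref{dip} gives $|t|\asymp\eps^3$, as in Bethe's theory. At $k_{\rm sp}$ the transmitted power is smaller than this by a factor $O(\eps^4)$. If $\delta\gg\eps^3$, the Rayleigh cut-off has $u\approx-\delta$ and lies in the Bethe range. The dip is then located at the plasmon frequency and not at the cut-off.
\end{enumerate}

Our results concern a free-standing film at normal incidence, with mirror-symmetric holes. Theorems \ref{thm-res} and \ref{thm-shape} hold for every thickness $h\ge\sigma/\Lambda$. For $h\gg\sigma$, however, we have not estimated the splitting $s_+-s_-$, which decides whether the two Lorentzians cancel.

\appendix
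\section{The field in the skin layer}

The bound \eqref{rho} allows all the energy of $W_j$, which is of order $\eps^3$ when $\delta<\eps$, to lie in the metal. That is too weak for \eqref{Y3}. We show that the metal contains at most a fraction $O(\delta/\eps)$ of this amount, despite the edges.

We use the following theorem of Costabel \cite{costabel}. Let $\mathcal O\subset\mathbf R^3$ be a bounded, simply connected Lipschitz domain with connected boundary. If $G$, $\curl G$ and $\dv G$ are in $L^2(\mathcal O)$ and $G\cdot\nu=0$ on $\partial\mathcal O$, then
\begin{equation}\label{cost}
\|\nu\times G\|_{L^2(\partial\mathcal O)}\le C_{\mathcal O}\big(\|G\|+\|\curl G\|+\|\dv G\|\big).
\end{equation}

\begin{lem}\label{lem-skin}
Under \eqref{standing}, $\|W_j\|_{L^2(M)}\lesssim\eps\delta^{3/2}$ for $|s|\le2$ and $q\in S$.
\end{lem}

\pf For $\delta\ge\eps$ this follows from \eqref{rho}. Let $\delta<\eps$.

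\emph{Step 1. Comparison with a perfect conductor.} Take a smooth cut-off $\chi=\chi_1(x'/\eps)\chi_2((x_3-h)/\eps)$. Here $\chi_1$ is even in each variable, supported in $Q$, and equal to $1$ on $[-1,1]^2$. The function $\chi_2$ equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Within the film $\nabla\chi$ is supported in $M$, and $\eps^{-1}\le\delta^{-1}$. So Lemma \ref{lem-flat}(1) gives
\begin{equation}\label{A1}
L_j(\chi v)-\rho_j(v)=b(U_j^0,\chi v)=O\big(\eps\delta^{1/2}\|v\|_V\big).
\end{equation}

Let $V_\infty=\{v\in V:v=0\text{ in }M\}$. It contains $\nabla P$, so the proof of Lemma \ref{lem-inv} applies to it. Let $W^\infty\in V_\infty$ be the field for which
\[
J(v):=b(W^\infty,v)-L_j(\chi v)
\]
vanishes on $V_\infty$. By \eqref{rho} and \eqref{A1}, $\|W^\infty\|_V\lesssim\eps^{3/2}$. For all $v\in V$,
\[
b(W_j-W^\infty,v)=-J(v)+O\big(\eps\delta^{1/2}\|v\|_V\big).
\]
Since $W^\infty=0$ in $M$, Lemma \ref{lem-inv} shows that it suffices to prove
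\begin{equation}\label{A2}
|J(v)|\lesssim\eps\delta^{1/2}\|v\|_V .
\end{equation}

\emph{Step 2. $J$ is a surface current.} Let $E^{\rm ext}$ be the outgoing Maxwell field above the film whose tangential coefficients are $0$ for $n=0$, $(W^\infty)_n^\perp$ for $|n|=1$, and $W^\infty_n$ for $|n|>1$. Summing the Fourier series shows that $E^{\rm ext}$ and $\curl E^{\rm ext}$ have $L^2$ norms $\lesssim\|W^\infty\|_V$ on $h<x_3<h+1$.

Let $\mathcal O$ be the vacuum part of one period of $\{|x_3|<h+1\}$. Define
\[
G=\curl W^\infty\ \text{ in }D,\qquad G=\curl E^{\rm ext}+\chi\Theta_j\e_2\ \text{ for }x_3>h,
\]
and extend $G$ to $\mathcal O$ by parity. Extend $v$ to an $H(\curl)$ field of the same symmetry that vanishes near $|x_3|=h+1$. By \eqref{dtn} and Green's formula,
\begin{equation}\label{A3}
2J(v)=\int_{\mathcal O}G\cdot\curl v-\curl G\cdot v .
\end{equation}
Here $\curl G$ is taken piecewise, and it equals $k^2W^\infty$ in $D$. The right side vanishes for every $v$ that is zero in the metal, because only the part of $v$ in our symmetry class contributes. Thus the piecewise curl is the distributional curl in $\mathcal O$.

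The normal traces of $\curl E^{\rm ext}$ and $\curl W^\infty$ agree on the whole plane $x_3=h$, and $\curl W^\infty=0$ in $M$. So the extension of $G$ by zero has its divergence in $L^2$. In particular $G\cdot\nu=0$ on $\partial M_\eps$. Altogether,
\begin{equation}\label{A4}
\|G\|_{L^2(\mathcal O)}+\eps\|\curl G\|_{L^2(\mathcal O)}+\eps\|\dv G\|_{L^2(\mathcal O)}\lesssim\eps^{3/2}.
\end{equation}

\emph{Step 3. Local estimate.} Dilate by $1/\eps$ and put $\delta'=\delta/\eps<1$. Cover the metal surface, with bounded overlap, by patches of a fixed size in each of which it is a Lipschitz graph. Since $h/\eps\ge1/\Lambda$, we can arrange that only finitely many patches occur up to translations and reflections. Let $G_i$ be the pieces of $G$ under a subordinate partition of unity. The remaining part of $G$ vanishes near the metal and does not contribute to \eqref{A3}.

Fix a patch, and let $\mathcal N_i=\|\curl v\|+\|v\|/\delta'$, with norms taken over its metal part. Extend $v$ from the metal by pulling it back, as a one-form, under the reflection across the graph. Then multiply by a cut-off equal to $1$ near the support of $G_i$. This gives $\tilde v\in H(\curl;\mathbf R^3)$ with
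\[
\|\tilde v\|\lesssim\delta'\mathcal N_i,\qquad\|\curl\tilde v\|\lesssim\mathcal N_i .
\]
Near the support of $G_i$, the fields $v$ and $\tilde v$ have the same tangential trace on the surface. So $v$ may be replaced by $\tilde v$ in the contribution of $G_i$ to \eqref{A3}.

Use the Helmholtz decomposition $\tilde v=B+\nabla\psi$ in $\mathbf R^3$, for which $\|B\|,\|\nabla\psi\|\le\|\tilde v\|$ and $\|\nabla B\|=\|\curl\tilde v\|$. The gradient contributes at most $\|\curl G_i\|\,\|\tilde v\|$. The field $B$ contributes the surface integral of $(\nu\times G_i)\cdot B$, up to sign. Its trace satisfies
\[
\|B\|_{L^2(\text{surface})}\lesssim\|B\|^{1/2}\|B\|_{H^1}^{1/2}\lesssim\delta'^{1/2}\mathcal N_i .
\]
By \eqref{cost}, applied on the vacuum side of the patch, the total contribution of $G_i$ is
\[
\lesssim\delta'^{1/2}\mathcal N_i\big(\|G_i\|+\|\curl G_i\|+\|\dv G_i\|\big).
\]
Sum over $i$ by the Cauchy--Schwarz inequality, undo the dilation, and use \eqref{A4}. We obtain
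\[
|J(v)|\lesssim(\delta/\eps)^{1/2}\,\eps^{3/2}\big(\|\curl v\|_{L^2(M)}+\delta^{-1}\|v\|_{L^2(M)}\big),
\]
which proves \eqref{A2}. \qed

\end{document}
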